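# How to Verify Properties of a Quantum State without Tomography: Copy-Optimal Argument Systems with Sublinear Classical Communication

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning a $d$-dimensional quantum state takes about $d^2$ copies, and even estimating its entropy takes nearly as many. We ask how cheaply one can check the conclusions of an untrusted party that has already paid this price. Known general protocols use few copies, but they transmit all $d^2$ entries of the density matrix.

We give a 6-message protocol that verifies any property whose distance from an explicitly given state can be approximated in polynomial time. For a trace-distance gap $\gamma\ge\log(2d)/\sqrt d$, the verifier uses $O(d/\gamma^2)$ copies, which is optimal. The parties exchange $\widetilde O(d/\gamma^2)$ classical bits. Soundness holds against polynomial-size provers, assuming collision-resistant hash functions (collapsing ones, for quantum provers).

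We follow the commit-then-test approach that Herman and Rothblum introduced for probability distributions. The obstacle is that known copy-optimal quantum identity testers use the whole hypothesis to choose their measurement. We construct a copy-optimal tester whose measurement is independent of the hypothesis, has a polynomial-size circuit, and outputs logarithmically many bits per copy.

## 1 Introduction

Characterizing the state produced by a quantum device is expensive. At constant accuracy, tomography in dimension $d$ requires $\Theta(d^2)$ copies [HHJ+17, OW16]. Asking for less often does not help: the spectrum and the von Neumann entropy both need nearly quadratically many copies [FOW26, Wan26, CGW26].

Suppose that a well-equipped laboratory performs the tomography and reports that the state has low entropy, or is far from maximally mixed. A client holds a few copies of the same state and does not trust the laboratory. Can the client check the report over a classical channel, without repeating the experiment and without downloading its result?

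We study this question in the model of interactive arguments. A verifier and a prover each receive copies of an unknown state $\rho$, and they exchange classical messages. The verifier should accept a true claim. No efficient prover should make it accept a claim that is far from true. Our starting point is the argument system of Herman and Rothblum [HR25] for classical distributions. Their prover commits succinctly to a hypothesis, the verifier tests the committed hypothesis against its samples, and a succinct argument shows that the hypothesis has the claimed property.

### 1.1 Our Results: Argument Systems for General State Properties

A *state property* $\Pi$ specifies a set of density matrices in each dimension $d$. Closeness is measured in trace distance. We call $\Pi$ *efficiently $\gamma$-approximable* if a deterministic $\mathrm{poly}(d)$-time algorithm, given an explicit state, computes its distance from $\Pi$ to within $\gamma/10$.

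The theorem below has a rank parameter $r\le d$. Taking $r=d$ covers all states.

**Theorem 1.1 (Main result).** Assume that collision-resistant hash families exist, and let the security parameter $\kappa$ be polynomially related to $d$. Let $\gamma=\varepsilon_f-\varepsilon_c>0$ and $\delta\in(0,1/3)$, with $1/\gamma$ and $\log(1/\delta)$ at most $\mathrm{poly}(d)$. Put
$$s=\left(\frac r{\gamma^2}+\frac{\log^2(2/\gamma)}{\gamma^4}\right)\log\frac1\delta .$$
Every efficiently $\gamma$-approximable property $\Pi$ has an argument system with 6 classical messages and the following guarantees.

- **Completeness:** if $\rho$ has rank at most $r$ and is $\varepsilon_c$-close to $\Pi$, the honest prover is accepted with probability at least $1-\delta$.
- **Soundness:** if $\rho$, of any rank, is $\varepsilon_f$-far from $\Pi$, every $\mathrm{poly}(d)$-size classical prover is accepted with probability at most $\delta+\mathrm{negl}(\kappa)$. If the hash family is collapsing and $\delta$ is negligible, then $\mathrm{poly}(d)$-size quantum provers are accepted with negligible probability.
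- **Efficient verification:** before the interaction, the verifier measures $O(s)$ copies using $\mathrm{poly}(s,\log d)$ gates. From then on it is classical and runs in time $s\cdot\mathrm{poly}(\kappa)$. The communication is $O(s\log d)+\mathrm{poly}(\kappa)$ bits.
- **Doubly-efficient prover:** the honest prover uses $O(ds)$ copies and $\mathrm{poly}(d)$ time.

The polynomials in $\kappa$ are fixed. Hence choosing $\kappa=d^\alpha$ for a small constant $\alpha$ gives $O(d)$ copies and $O(d\log d)$ bits of communication for arbitrary states, when $\gamma$ and $\delta$ are constant.

**On the complexities.** For constant $\delta$ and $\gamma\ge\log(2r)/\sqrt r$, the verifier uses $O(r/\gamma^2)$ copies. This is optimal for any protocol, whatever it communicates (Proposition 6.3). At full rank, this range of $\gamma$ is the whole interesting one up to logarithmic factors: below it, $\widetilde O(d/\gamma^2)$ bits suffice to send the density matrix.

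We do not prove that the communication is optimal. Also, at full rank the verifier's initial measurement has polynomial size, but we do not bound this size by $o(d^2)$.

**Huge dimension, bounded rank.** The verifier's copy complexity does not depend on $d$. For states on $q$ qubits with $r,1/\gamma,\log(1/\delta)\le\mathrm{poly}(q)$, its entire quantum computation has size $\mathrm{poly}(q)$. The verifier need not trust the rank bound, since soundness does not use it.

**Comparison to known protocols.** The quantum version of Chiesa and Gur's protocol [CG18] has the prover send a density matrix, which the verifier checks with the certification algorithm of Bădescu, O'Donnell and Wright [BOW19]. This takes $O(d/\gamma^2)$ copies and at least $d^2$ bits.

The closest earlier work is that of Caro, Eisert, Hinsche, Ioannou, Nietner and Sweke [CEH+24, Theorem 7]. They verify tomography with $O(d/\gamma^2)$ copies. Their soundness is unconditional and their verifier handles one copy at a time, but they use a quantum channel and transmit the full description. They also show that classical interaction cannot help a single-copy verifier with certification. Such a verifier therefore needs $\Omega(d^{3/2}/\gamma^2)$ copies [CHLL22], so the joint measurements in Theorem 1.1 are necessary.

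These works leave open whether optimal copy complexity is compatible with $o(d^2)$ communication. Theorem 1.1 shows that it is, with a quadratic saving and a classical channel.

### 1.2 Extensions and Applications

The protocol can check any polynomial-time predicate of the committed state (Proposition 6.1). We mention two uses.

**Verifying entropy.** By Fannes' inequality, states at trace distance $c/\log d$ have entropies within $O(c)+o(1)$ of each other. A claimed value of the von Neumann entropy can thus be verified to any constant additive error with $\widetilde O(d)$ copies and bits. Without a prover, this task takes $\widetilde\Theta(d^2)$ copies [Wan26, CGW26].

**Properties in NP.** The predicate may take a witness, provided that the honest prover is given one. For example, the prover can show that a bipartite state is close to separable, using a decomposition into product states as the witness. The verifier's costs do not change.

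### 1.3 An Efficient Oblivious Identity Tester

Our main technical result is an identity tester for mixed states that measures before it sees the hypothesis. It uses no cryptography.

**Theorem 1.2 (Oblivious identity tester).** Let $r\le d$, $\varepsilon\in(0,1)$ and $\delta\in(0,1/3)$. There are an integer $m$ with
$$\sqrt r/\varepsilon\le m\le O\big(\sqrt r/\varepsilon+\log(2/\varepsilon)/\varepsilon^2\big),$$
a measurement $\mathsf{Meas}$ on $O(m^2\log(1/\delta))$ copies, and a deterministic classical algorithm $\mathsf{Test}$ with the following guarantee. For every state $\rho$ and every state $\sigma$ of rank at most $r$, with probability at least $1-\delta$ over the outcome $z$ of $\mathsf{Meas}$ on copies of $\rho$:

- if $\|\rho-\sigma\|_2\le1/m$, then $\mathsf{Test}(\sigma,z)$ accepts;
- if $\rho$ and $\sigma$ have trace distance at least $\varepsilon$, then $\mathsf{Test}(\sigma,z)$ rejects.

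$\mathsf{Meas}$ has $\mathrm{poly}(m,\log d,\log(1/\delta))$ gates and outputs $O(\log(md))$ bits per copy. $\mathsf{Test}$ runs in polynomial time when $\sigma$ is given as a matrix over $\mathbb Q[i]$.

Carrasco et al. [CEG+26] call such testers "measure first, ask later" and define them for pure hypotheses. For mixed hypotheses, measuring single copies in a random basis is oblivious and takes $O(d^{3/2}/\varepsilon^2)$ copies [BCL20, CLO22]. Wadhwa and Chen [WC26] build testers from tomography estimators. They reach near-optimal rates by measuring $d^2$ copies at once, which exceeds our whole budget at constant $\varepsilon$. To our knowledge, no oblivious tester with $O(d)$ copies was known, even with unbounded computation and output length.

### 1.4 Further Related Work

Unconditionally sound proofs for distribution properties were studied in [CG18, HR22, HR24].

Classical shadows [HKP20] predict linear functions of a state from an oblivious measurement. Joint measurements improve their copy complexity, for pure states [GPS24] and for mixed states [PSW25, PSTW25]. The shadow estimators of [GPS24, PSTW25] use Hayashi's measurement, which [PSTW25] note is not known to be efficient. Theorem 4.1 recovers the copy bounds of these works with a small circuit and a short outcome. It combines the purification channel of [TWZ25, PSTW25] with the decode-then-Fourier-transform step of Regev's reduction [Reg09] and of decoded quantum interferometry [JSW+25].

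Our variance analysis uses the quantum Hoeffding decomposition of Guţă and Butucea [GB10]. It was recently applied to high-degree trace polynomials in [CGW26, BST26].

## 2 Technical Overview of Our Protocol

**Background.** The approach of [HR25] works because a classical identity tester needs little information about the hypothesis: mainly the probabilities of the points that it sampled. The prover can supply these from a succinct commitment.

**What does the measurement need to know about $\sigma$?** A quantum tester must also choose a measurement. The testers of [BOW19] use copies of the hypothesis $\sigma$ or work in its eigenbasis, and a classical description of either has about $d^2$ parameters.

One could try to estimate the terms of
$$\|\rho-\sigma\|_2^2=\operatorname{tr}\rho^2-2\operatorname{tr}\rho\sigma+\operatorname{tr}\sigma^2$$
separately, using a classical shadow for the middle one. The accuracy needed is $\varepsilon^2/d$. But large eigenvalues of $\rho$ can cause noise of order $n^{-1/2}$ with $n$ copies, which is far too much when $n\approx d$.

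### 2.1 A Divergence That Can Be Measured Obliviously

We replace $x^2$ by a convex polynomial $f$ of degree $m+1$. It is strongly curved below $1/m$, and its derivative $g$ stays in $[0,1]$. Consider the Bregman divergence
$$\mathrm{Br}(\rho,\sigma)=\operatorname{tr}f(\rho)-\operatorname{tr}f(\sigma)-\operatorname{tr}\big(g(\sigma)(\rho-\sigma)\big).\tag{1}$$
For $m\approx\sqrt d/\varepsilon$, we show that it is at least $4/m$ on $\varepsilon$-far pairs.

Only two terms involve $\rho$. The first, $\operatorname{tr}f(\rho)$, does not involve $\sigma$. Despite the high degree of $f$, it can be estimated to within $O(1/m)$ from $O(m^2)$ copies. The second, $\operatorname{tr}(g(\sigma)\rho)$, is linear in $\rho$, and $\|g(\sigma)\|_2^2\le m$. This is just small enough for a joint-measurement shadow to reach the same accuracy with $O(m^2)$ copies.

### 2.2 Succinct Shadows

The shadow must be short, because the verifier will send it to the prover. We purify the $n$ copies into a symmetric state and pad them so that they almost surely occupy distinct basis states. The result is a superposition of $n$-element sets. We coherently replace each set by its syndrome under a BCH code and measure in the Hadamard basis. The outcome has $O(n\log(nd))$ bits. The distance of the code ensures that this compression does not affect the second moment of our estimator.

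### 2.3 Verifying General Properties

The prover sends a hash of its estimate $\sigma$. The verifier then reveals its measurement outcome $z$. Finally, the prover argues succinctly that it knows a preimage that passes $\mathsf{Test}(\cdot,z)$ and is close to $\Pi$. Collision resistance prevents it from adapting $\sigma$ to $z$.

## 3 Preliminaries

The dimension $d$ is a power of two. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Frobenius norm, and $D(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$.

If $P$ projects onto the positive eigenspace of $\sigma-\rho$, then
$$D(\rho,\sigma)=\operatorname{tr}P(\sigma-\rho)\qquad\text{and}\qquad\operatorname{rank}P\le\operatorname{rank}\sigma.\tag{2}$$
The rank bound holds because the quadratic form of $\sigma-\rho$ is nonpositive on $\ker\sigma$.

A *description* is a nonzero $d\times r$ matrix $X$ of Gaussian integers with $O(\log(d/\varepsilon))$ bits each. It describes the state $\sigma_X=XX^\dagger/\operatorname{tr}XX^\dagger$, which has rank at most $r$.

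### 3.1 Quantum and Coding Tools

Schur–Weyl duality gives $(\mathbb C^d)^{\otimes n}\cong\bigoplus_\lambda\mathcal Q^d_\lambda\otimes\mathcal P_\lambda$. Here $\lambda$ ranges over partitions of $n$ with $\ell(\lambda)\le d$ rows, and $\mathcal P_\lambda$ is an irreducible representation of $S_n$. *Weak Schur sampling* measures $\lambda$.

**Fact 3.1** (see [OW15]). On $\rho^{\otimes n}$, the number $\ell(\lambda)$ is distributed as the length of the longest strictly decreasing subsequence of $n$ independent letters drawn according to the eigenvalues of $\rho$.

In particular, $\ell(\lambda)\le\operatorname{rank}\rho$. For an integer $R\ge6\sqrt n$, a union bound gives
$$\Pr[\ell(\lambda)\ge R]\le\binom nR\frac1{R!}\le\left(\frac{e^2n}{R^2}\right)^R\le4^{-6}.\tag{3}$$

**Fact 3.2** (Quasi-purification [TWZ25, PSTW25]). For $R\le n$, there is an operation that acts on $\rho^{\otimes n}$ as follows. It performs weak Schur sampling and aborts if $\ell(\lambda)>R$. Otherwise it outputs a state supported on the symmetric subspace of $(\mathbb C^d\otimes\mathbb C^R)^{\otimes n}$, whose marginal on $(\mathbb C^d)^{\otimes n}$ is the post-measurement state. This operation, including the weak Schur sampling, can be implemented to diamond error $\xi$ with $\mathrm{poly}(n,\log d,\log(1/\xi))$ gates.

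The operation replaces the maximally mixed register $\mathcal P_\lambda$ by half of the $S_n$-invariant maximally entangled state on $\mathcal P_\lambda\otimes\mathcal P_\lambda$, and appends a register $\mathcal Q_\lambda^R$. We analyze exact operations and add the implementation error to the failure probability.

**Fact 3.3** (BCH syndromes; see [DORS08, Ber70]). For $x\in\mathbb F_{2^b}\setminus\{0\}$, let $c(x)=(x,x^3,\dots,x^{2t-1})\in\mathbb F_2^{bt}$. The map $\mathrm{syn}(S)=\sum_{x\in S}c(x)$ is injective on sets of size at most $t$. On such sets it can be computed and inverted in deterministic $\mathrm{poly}(t,b)$ time.

### 3.2 Cryptographic Definitions

We use keyed hash functions $h:\{0,1\}^*\to\{0,1\}^\kappa$ that can be evaluated in time $\mathrm{poly}(\kappa)$ per input bit. All adversaries are non-uniform.

The family is *collision resistant* if every polynomial-size adversary, given a random $h$, finds a collision with negligible probability. It is *collapsing* [Unr16] if a polynomial-size quantum adversary that prepares a superposition of preimages of one hash value has negligible advantage in detecting whether the preimage was measured. Collapsing implies collision resistance against quantum adversaries.

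### 3.3 Succinct Arguments of Knowledge

**Theorem 3.4** ([Kil92, BG08, CMSZ21]). Assume that collision-resistant hash families exist. Let $\mathcal R$ be a relation whose instances and witnesses have $\mathrm{poly}(\kappa)$ length and that is decidable in $\mathrm{poly}(\kappa)$ time. Then $\mathcal R$ has a 4-message protocol, started by the verifier, with these properties.

- A polynomial-time prover holding a witness for the instance $u$ is always accepted.
- The verifier's time and the communication are bounded by a polynomial in $\kappa+|u|$ whose degree does not depend on $\mathcal R$.
- For every polynomial $p$ there are a polynomial $p'$ and a polynomial-time extractor such that the following holds for every polynomial-size prover and all large $\kappa$. If the prover is accepted on $u$ with probability at least $1/p(\kappa)$, then the extractor, given access to it, outputs a witness with probability at least $1/p'(\kappa)$.

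With a collapsing family, the last item holds for quantum provers. The extractor is then quantum and uses one copy of the prover's state.

### 3.4 Interactive Arguments for State Properties

Both parties receive the numerical parameters and their own copies of $\rho$. Completeness and soundness are as stated in Theorem 1.1. A cheating prover's advice may depend arbitrarily on $\rho$. It is independent of the verifier's coins and measurement outcomes.

## 4 Succinct Classical Shadows

**Theorem 4.1.** Let $1\le R\le n$. There is a measurement on $n$ copies, with $\mathrm{poly}(n,\log d)$ gates, that either aborts or outputs a string $y$ of $O(n\log(nd))$ bits. There is also an estimator $\mathsf{Est}(O,y)$, computable exactly in polynomial time for $O$ over $\mathbb Q[i]$. For every state $\rho$ and every Hermitian $O$ with $\|O\|\le1$,
$$\mathbb E\Big[\big(\mathsf{Est}(O,y)-\operatorname{tr}O\rho\big)^2\,\mathbf 1_{\text{no abort}}\Big]\le\frac3n+\frac{2R\|O\|_2^2}{n^2}.$$
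If $R\ge\operatorname{rank}\rho$ or $R\ge6\sqrt n$, the abort probability is at most $0.01$.

*Proof.* Let $L$ be a power of two in $[64n^4,128n^4)$, and let
$$\chi=L^{-1/2}\sum_{l=0}^{L-1}i^l|l\rangle .$$
This is a product state of qubits. It satisfies $\chi^T\chi=0$, so it is orthogonal to its complex conjugate $\bar\chi$.

Call the $M=dRL$ standard basis vectors of $\mathbb C^d\otimes\mathbb C^R\otimes\mathbb C^L$ *modes*. Identify them with distinct nonzero elements of $\mathbb F_{2^b}$, where $b=\lceil\log_2(M+1)\rceil$. We use Fact 3.3 with $t=n+2$.

**Measuring.**

1. Apply the operation of Fact 3.2, and append $\chi$ to each of the $n$ registers.
2. Measure whether the $n$ modes are pairwise distinct. Abort if they are not.
3. Coherently replace the tuple $(x_1,\dots,x_n)$ by $\mathrm{syn}(\{x_1,\dots,x_n\})$ and the permutation that sorts the tuple. Discard the permutation.
4. Measure the syndrome in the Hadamard basis, and output the result $y\in\mathbb F_2^{bt}$.

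The map in Step 3 is injective and can be computed and inverted in polynomial time. It therefore has a garbage-free reversible circuit of size $\mathrm{poly}(n,b)$. This gives the bounds on gates and output length.

Let $\Psi$ be a purification of the subnormalized state after Step 1. We suppress the reference register. Let $Q$ project onto tuples of distinct modes, and put $\Psi_0=Q\Psi$. Equal modes have equal $\mathbb C^L$ labels, and these labels are uniform and independent. Hence
$$\|\Psi-\Psi_0\|^2\le\frac{n^2}{2L}\le\frac1{128n^2}.\tag{4}$$
Together with Fact 3.1 and (3), this bounds the abort probability.

**Estimating.** Put $G=O\otimes I_R\otimes\chi\chi^\dagger$ and $B=G+\bar G$. The matrix $B$ is real and symmetric. Since $G$ and $\bar G$ act on orthogonal subspaces,
$$\|B\|\le1,\qquad\|B\|_2^2=2R\|O\|_2^2,\qquad|B_{xx}|\le2/L,$$
and $B$ acts as $O\otimes I$ on $\mathbb C^{dR}\otimes\chi$. Define
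$$\mathsf{Est}(O,y)=\frac1n\sum_{x<x'}B_{xx'}(-1)^{\langle y,\,c(x)+c(x')\rangle}.$$

**The compression preserves the second moment.** For a set $S$ of modes, let $|S\rangle$ be the normalized uniform superposition of its orderings. Since $\Psi_0$ is symmetric, it lies in the span of the vectors $|S\rangle$ with $|S|=n$.

Step 3 maps $|S\rangle$ to $|\mathrm{syn}(S)\rangle$ tensored with a state that does not depend on $S$. It therefore implements the linear map $J:|S\rangle\mapsto|\mathrm{syn}(S)\rangle$. By Fact 3.3, $J$ is an isometry on the span of all sets of size at most $n+2$.

Let $T_x|S\rangle=|S\triangle\{x\}\rangle$. Under $J$, the operator $T_x$ becomes translation by $c(x)$. This translation has eigenvalue $(-1)^{\langle y,c(x)\rangle}$ on the Hadamard basis vector $y$. Set
$$Z=\sum_{x<x'}B_{xx'}T_xT_{x'},\qquad\mu=n\operatorname{tr}O\rho .$$
The vector $(Z-\mu)\Psi_0$ involves only sets of size at most $n+2$. Thus the expectation in the theorem equals $n^{-2}\|(Z-\mu)\Psi_0\|^2$.

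**Bounding the second moment.** We work in bosonic Fock space, with annihilation operators $a_x$, and extend $Q$ to all particle numbers. For a matrix $C$, write $N(C)=\sum_{x,x'}C_{xx'}a_x^\dagger a_{x'}$. On $n$ particles, this is the sum of $C$ over the $n$ registers.

Let $B^\circ$ be the off-diagonal part of $B$, and let $A=\frac12\sum_{x,x'}B_{xx'}a_xa_{x'}$. For $x\ne x'$, we have $T_xT_{x'}=Q(a_x+a_x^\dagger)(a_{x'}+a_{x'}^\dagger)Q$. Also $a_x^2Q=0$. Therefore
$$Z=Q\big(N(B^\circ)+A+A^\dagger\big)Q .$$
So $(Z-\mu)\Psi_0$ has three orthogonal components, with $n$, $n-2$ and $n+2$ particles.

*The $n$-particle component.* The marginal of $\Psi$ on $(\mathbb C^d)^{\otimes n}$ consists of some of the blocks of $\rho^{\otimes n}$, so it is at most $\rho^{\otimes n}$ in the semidefinite order. On $\Psi$, the operator $N(B)$ acts as $\sum_jO_j$. Hence
$$\|(N(B)-\mu)\Psi\|^2\le n\operatorname{Var}_\rho(O)\le n .$$
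Using (4),
$$\|(N(B^\circ)-\mu)\Psi_0\|\le\sqrt n+2n\|\Psi-\Psi_0\|+2n/L\le\sqrt n+\tfrac14 .$$
The square of the right side is at most $2n$.

*The $(n-2)$-particle component.* On $n$ particles, $A$ contracts the first two registers with the bilinear form $B$ and multiplies by $\frac12\sqrt{n(n-1)}$. Its norm there is at most $n\|B\|_2/2$. Since $\chi^T\chi=0$, we have $v^TBv'=0$ for all $v,v'\in\mathbb C^{dR}\otimes\chi$. Thus $A\Psi=0$, and (4) gives $\|A\Psi_0\|^2\le\|B\|_2^2/512$.

*The $(n+2)$-particle component.* The canonical commutation relations give $[A,A^\dagger]=\frac12\|B\|_2^2+N(B^2)$. Hence
$$\|A^\dagger\Psi_0\|^2\le\|A\Psi_0\|^2+\tfrac12\|B\|_2^2+n .$$

Applying $Q$ does not increase these norms. Their squares sum to at most $3n+\|B\|_2^2=3n+2R\|O\|_2^2$. ∎

## 5 The Oblivious Identity Tester

In this section we prove Theorem 1.2.

**Construction 5.1.** Let $H_m=\sum_{j=1}^m1/j$, and let $m$ be the least positive integer with
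$$\varepsilon^2m^2\ge48r+96mH_m.\tag{5}$$
This $m$ satisfies the bounds in Theorem 1.2. Write $H=H_m$. For $1\le j\le m$, put $\alpha_j=\frac1{2Hj}+\frac12\mathbf 1_{j=m}$, so that $\sum_j\alpha_j=1$. Define
$$f(x)=x+\sum_{j=1}^m\alpha_j\frac{(1-x)^{j+1}}{j+1},\qquad g(x)=f'(x)=\sum_{j=1}^m\alpha_j\big(1-(1-x)^j\big).$$
Define $\mathrm{Br}$ by (1).

**Claim 5.2 (Properties of Construction 5.1).** For all states $\rho,\sigma$ with $\operatorname{rank}\sigma\le r$:

1. $\|g(\sigma)\|\le1$ and $\|g(\sigma)\|_2^2\le m$.
2. If $\|\rho-\sigma\|_2\le1/m$, then $\mathrm{Br}(\rho,\sigma)\le1/(2m)$.
3. If $D(\rho,\sigma)\ge\varepsilon$, then $\mathrm{Br}(\rho,\sigma)\ge4/m$.

*Proof.* On $[0,1]$ we have $0\le g(x)\le\min(1,mx)$. This gives the first item.

Next,
$$f''(x)=\frac m2(1-x)^{m-1}+\frac1{2H}\sum_{j=1}^m(1-x)^{j-1}\le m .$$
For $x\le1/m$, the first term is at least $m/(2e)$. For $x\ge1/m$, the second is at least $(1-1/e)/(2Hx)$. So $f''(x)\ge1/(6(1/m+Hx))$ on $[0,1]$.

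Put $\beta(p,q)=f(p)-f(q)-g(q)(p-q)$. Taylor's theorem gives
$$\frac{(p-q)^2}{12\,(1/m+Hp+Hq)}\le\beta(p,q)\le\frac m2(p-q)^2.\tag{6}$$

Let $(p_i,u_i)$ and $(q_j,v_j)$ be complete eigensystems of $\rho$ and $\sigma$. As in the proof of Klein's inequality,
$$\mathrm{Br}(\rho,\sigma)=\sum_{i,j}|\langle u_i|v_j\rangle|^2\beta(p_i,q_j),\qquad\langle u_i|\sigma-\rho|v_j\rangle=(q_j-p_i)\langle u_i|v_j\rangle .$$
The upper bound in (6) now gives $\mathrm{Br}(\rho,\sigma)\le\frac m2\|\rho-\sigma\|_2^2$, which proves the second item.

For the third item, take $P$ from (2) and set $\omega_{ij}=1/m+Hp_i+Hq_j$. By Cauchy–Schwarz and (6),
$$D(\rho,\sigma)^2\le\sum_{i,j}\frac{|\langle u_i|\sigma-\rho|v_j\rangle|^2}{\omega_{ij}}\cdot\sum_{i,j}\omega_{ij}|\langle v_j|P|u_i\rangle|^2\le12\,\mathrm{Br}(\rho,\sigma)\left(\frac rm+2H\right).$$
Here the second sum equals $\operatorname{tr}P/m+H\operatorname{tr}P\rho+H\operatorname{tr}P\sigma$. The item follows from (5). ∎

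The following lemma is proved in Appendix A.

**Lemma 5.3 (Spectral estimator).** Let $n\ge5m^2$. There is a rational-valued function $\Phi$ of partitions of $n$, computable in $\mathrm{poly}(n,\log d)$ time, with the following property. For every state $\rho$, weak Schur sampling on $\rho^{\otimes n}$ gives
$$\mathbb E\,\Phi(\lambda)=\operatorname{tr}f(\rho),\qquad\operatorname{Var}\Phi(\lambda)\le15/n .$$

*Proof of Theorem 1.2.* Set $n=10^4m^2$ and $R=600m=6\sqrt n$. One run of $\mathsf{Meas}$ obtains $\lambda$ by weak Schur sampling on $n$ copies, and obtains $y$ by Theorem 4.1 on $n$ further copies. Neither step involves $\sigma$.

Given $\sigma$, the run *passes* if it did not abort and
$$\Phi(\lambda)-\mathsf{Est}(g(\sigma),y)-\operatorname{tr}f(\sigma)+\operatorname{tr}\big(g(\sigma)\sigma\big)\le2/m.\tag{7}$$
This condition can be evaluated exactly in polynomial time.

By Claim 5.2 and Theorem 4.1, the mean squared error of $\mathsf{Est}$ is at most $3/n+2Rm/n^2\le4/n$. By Lemma 5.3 and Markov's inequality, the probability that one of the two estimates errs by more than $1/(2m)$ is at most $4m^2(15+4)/n<0.01$. Aborting and implementation error each add at most $0.01$.

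Thus, with probability at least $0.9$, the run does not abort and the left side of (7) is within $1/m$ of $\mathrm{Br}(\rho,\sigma)$. By Claim 5.2, the run then passes in the close case and fails in the far case. $\mathsf{Meas}$ performs $O(\log(1/\delta))$ independent runs, and $\mathsf{Test}$ accepts if a majority pass. ∎

## 6 Interactive Argument for State Properties

### 6.1 The Verified State-Commitment Protocol

**Proposition 6.1.** Assume that collision-resistant hash families exist, and that $d$, $1/\varepsilon$ and $\log(1/\delta)$ are at most $\mathrm{poly}(\kappa)$. Let $C(X,w)$ be a $\mathrm{poly}(\kappa)$-time predicate of a description $X$ and a witness $w$. Let $m$ be as in Theorem 1.2. Then Protocol 6.2 has the following properties.

- **Completeness.** If the prover holds $(X,w)$ with $C(X,w)=1$ and $\|\rho-\sigma_X\|_2\le1/m$, the verifier accepts with probability at least $1-\delta$.
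- **Soundness.** Suppose that $C(X,w)=1$ implies $D(\rho,\sigma_X)\ge\varepsilon$. Then every polynomial-size classical prover is accepted with probability at most $\delta+\mathrm{negl}(\kappa)$. If the hash family is collapsing and $\delta$ is negligible, every polynomial-size quantum prover is accepted with negligible probability.

> **Protocol 6.2: Verified State Commitment**
>
> 1. V: apply $\mathsf{Meas}$ to copies of $\rho$, and keep the outcome $z$ secret. Send a random hash function $h$.
> 2. P: send the digest $\tau=h(X)$.
> 3. V: send $z$.
> 4. V–P: run the argument of Theorem 3.4. The instance consists of the numerical parameters and $(h,\tau,h(z))$. A valid witness is a triple $(X,\tilde z,w)$ such that $X$ is a description, $h(X)=\tau$, $h(\tilde z)=h(z)$, $C(X,w)=1$, and $\mathsf{Test}(\sigma_X,\tilde z)$ accepts. V accepts if this argument accepts.

The first message of Step 4 is sent together with $z$, so there are six messages. The length of the instance is a fixed polynomial in $\kappa$. Hence the communication is $|z|+\mathrm{poly}(\kappa)$, and the verifier's classical time is $|z|\cdot\mathrm{poly}(\kappa)$.

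*Proof: Protocol 6.2 is complete.* The description $X$ is independent of $z$. By Theorem 1.2, the triple $(X,z,w)$ is a valid witness with probability at least $1-\delta$. ∎

In the soundness proofs, the measurement outcomes are independent of $h$. A reduction to the security of $h$ can therefore fix them as advice, by averaging. It needs no access to $\rho$.

*Proof: Protocol 6.2 is sound against classical provers.* We may assume that the prover is deterministic, so $h$ determines $\tau$. Fix a polynomial $p$. Call $z$ *good for $h$* if the acceptance probability given $(h,z)$ is at least $1/p(\kappa)$. Let $a(h)$ be the probability that $z$ is good for $h$. The overall acceptance probability is at most $\mathbb E\,a(h)+1/p(\kappa)$.

Witnesses can be checked efficiently. Repeating the extractor of Theorem 3.4 polynomially many times thus yields a witness for every good $z$, except with negligible probability.

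Draw $h$ and two independent outcomes $z,z'$, and run the repeated extractor on each. Both outcomes are good with probability $\mathbb E\,a(h)^2$. Outside a negligible event, we then obtain valid witnesses $(X,\tilde z,w)$ and $(X',\tilde z',w')$. By collision resistance, we may also assume $X'=X$ and $\tilde z'=z'$. In that case $\mathsf{Test}(\sigma_X,z')$ accepts.

Now condition on $h$, on a good $z$, and on a successful first extraction. This fixes $X$, and $D(\rho,\sigma_X)\ge\varepsilon$ because $C(X,w)=1$. The outcome $z'$ is still fresh, so $\mathsf{Test}(\sigma_X,z')$ accepts with probability at most $\delta$. Therefore
$$\big(\mathbb E\,a(h)\big)^2\le\mathbb E\,a(h)^2\le\delta\,\mathbb E\,a(h)+\mathrm{negl}(\kappa).$$
It follows that $\mathbb E\,a(h)\le\delta+\mathrm{negl}(\kappa)$. Since $p$ was arbitrary, the claim follows. ∎

*Proof: Protocol 6.2 is sound against quantum provers.* We use Unruh's rewinding technique [Unr12, Unr16]. Suppose that the acceptance probability is inverse-polynomial for infinitely many $\kappa$.

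Purify the prover, and let $\psi$ be its state given $(h,\tau)$, together with fresh ancillas. Let $U_z$ be a unitary implementation of the extractor for the instance determined by $z$. Let $P_z$ be the projector that applies $U_z$, checks that the output is a valid witness, and applies $U_z^\dagger$. By averaging and Theorem 3.4, there is an inverse polynomial $\nu$ with $\mathbb E_{h,\tau,z}\|P_z\psi\|^2\ge\nu$.

Put $\bar P=\mathbb E_zP_z$. For independent $z,z'$, convexity gives
$$\mathbb E_{z,z'}\|P_{z'}P_z\psi\|^2\ge\|\bar P^2\psi\|^2\ge\langle\psi|\bar P|\psi\rangle^4 .$$
So two successive extractions both succeed with probability at least $\nu^4$.

After the first validity check, the description register is supported on preimages of $\tau$. By collapsing, we may measure it at that point, obtaining $X$, and lose only a negligible amount of success probability. Measure the second witness as well. As before, collision resistance implies that $\mathsf{Test}(\sigma_X,z')$ accepts whenever both extractions succeed, outside a negligible event.

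But $X$ is obtained independently of $z'$, and $\sigma_X$ is $\varepsilon$-far from $\rho$. Hence $\nu^4\le\delta+\mathrm{negl}(\kappa)$, a contradiction. ∎

### 6.2 Verification of General State Properties

*Proof of Theorem 1.1.* Run Protocol 6.2 with $\varepsilon=\gamma/3$ and error $\delta/2$. The predicate $C$ approximates $D(\sigma_X,\Pi)$ to within $\gamma/10$, and accepts if the result is at most $\varepsilon_c+\gamma/2$. The verifier's costs follow from Theorem 1.2, since $m^2\log(2/\delta)=O(s)$.

**Soundness.** If $C$ accepts $X$, then $D(\sigma_X,\Pi)\le\varepsilon_c+0.6\gamma$. When $\rho$ is $\varepsilon_f$-far from $\Pi$, this gives $D(\rho,\sigma_X)\ge0.4\gamma>\varepsilon$. So Proposition 6.1 applies.

**The honest prover.** Let $\operatorname{rank}\rho\le r$. The prover applies Theorem 4.1 with $R=r$ to $n'=10^4dm^2$ copies. It forms
$$\hat\rho=\frac1d\sum_W\mathsf{Est}(W,y)\,W,$$
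where $W$ ranges over the $d^2$ Pauli matrices. Since $\|W\|_2^2=d$ and $r\le m^2$,
$$\mathbb E\big[\|\hat\rho-\rho\|_2^2\,\mathbf 1_{\text{no abort}}\big]\le\frac{3d}{n'}+\frac{2rd^2}{n'^2}\le\frac{4\cdot10^{-4}}{m^2}.$$
Thus $\|\hat\rho-\rho\|_2\le1/(12m)$ with probability at least $0.9$.

The prover repeats this $O(\log(1/\delta))$ times and selects an estimate that is within $1/(6m)$ of a majority of the estimates. With probability at least $1-\delta/2$, the selected estimate has error at most $1/(4m)$.

It then passes to the nearest state of rank at most $r$ in Frobenius norm, by keeping the $r$ largest eigenvalues and projecting them onto the simplex. This at most doubles the error. Performing these steps to inverse-polynomial precision and rounding gives a description $X$ with $\|\rho-\sigma_X\|_2\le1/m$. In total, the prover uses $O(ds)$ copies and $\mathrm{poly}(d)$ time.

**Completeness.** By (2), $D(\rho,\sigma_X)\le\sqrt r\,\|\rho-\sigma_X\|_2\le\varepsilon$. If $\rho$ is $\varepsilon_c$-close to $\Pi$, the value computed by $C$ is at most $\varepsilon_c+\gamma/3+\gamma/10$. So $C$ accepts, and Proposition 6.1 gives total error at most $\delta$. ∎

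### 6.3 Optimality of the Copy Complexity

The lower bound follows from the simulation argument of [CG18, CEH+24].

**Proposition 6.3.** Let $2\le r\le d$, and let $\gamma$ be below a small absolute constant. Let $\Pi$ contain only the maximally mixed state $\sigma_0$ on the first $r$ coordinates. In any argument system for $\Pi$ with $\varepsilon_c=0$, $\varepsilon_f=\gamma$ and errors at most $1/3$, the verifier uses $\Omega(r/\gamma^2)$ copies.

*Proof.* Given copies of a state $\rho$ supported on those coordinates, run the verifier against the honest prover for $\sigma_0$, whose copies we prepare ourselves. If $\rho=\sigma_0$, completeness applies. If $D(\rho,\sigma_0)\ge\gamma$, the simulated prover is an efficient cheating prover, so soundness applies. We have thus tested mixedness in dimension $r$, which requires $\Omega(r/\gamma^2)$ copies [OW15]. ∎

## A The Spectral Estimator

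We prove Lemma 5.3. Fix $1\le j\le m$, and write
$$\varphi(x)=\frac{(1-x)^{j+1}}{j+1}=\sum_kc_kx^k .$$
It suffices to give an unbiased estimator $\Phi_j(\lambda)$ of $\operatorname{tr}\varphi(\rho)$ with variance at most $15/n$. Then $\Phi=1+\sum_j\alpha_j\Phi_j$ works, because standard deviation is convex.

**The estimator.** Let $\Gamma_{k,n}$ be the average of all $k$-cycles of $S_n$ acting on $(\mathbb C^d)^{\otimes n}$, with $\Gamma_{1,n}=I$. Put
$$U=c_0d\,I+\sum_{k\ge1}c_k\Gamma_{k,n}.$$
Every trace-one matrix $Y$ satisfies $\operatorname{tr}(UY^{\otimes n})=\operatorname{tr}\varphi(Y)$.

On the block $\lambda$, the operator $\Gamma_{k,n}$ is a scalar, namely the normalized character of a $k$-cycle. The Murnaghan–Nakayama rule and the hook length formula compute this rational number in polynomial time. Let $\Phi_j(\lambda)$ be the scalar by which $U$ acts on the block $\lambda$. Its mean is $\operatorname{tr}\varphi(\rho)$.

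For the variance, we may assume by unitary invariance and continuity that $\rho=\operatorname{diag}(p_1,\dots,p_d)$ has full rank. For operators on $k$ copies, we use the inner product $\langle K,K'\rangle_\rho=\operatorname{tr}(\rho^{\otimes k}K^\dagger K')$. Then
$$\operatorname{Var}\Phi_j=\|U-\operatorname{tr}\varphi(\rho)\,I\|_\rho^2 .$$

**Taylor expansion.** We have $\frac{\mathrm d}{\mathrm dt}\operatorname{tr}\varphi(\rho+t\Delta)=-\operatorname{tr}\big(\Delta(I-\rho-t\Delta)^j\big)$. Expanding and integrating over $t\in[0,1]$ gives
$$\operatorname{tr}\varphi(\rho+\Delta)=\operatorname{tr}\varphi(\rho)+\sum_{k=1}^{j+1}\frac{(-1)^k}k\sum_{\mathbf i\in[d]^k}w_k(\mathbf i)\,\Delta_{i_1i_2}\cdots\Delta_{i_ki_1},$$
where
$$w_k(\mathbf i)=\sum_{\substack{a_1,\dots,a_k\ge0\\a_1+\dots+a_k=j+1-k}}\ \prod_{l=1}^k(1-p_{i_l})^{a_l}.$$
The function $w_k$ is symmetric, so $W_k=\operatorname{diag}(w_k)$ commutes with permutations. The $k$-th term of the expansion is $\operatorname{tr}(K_k\Delta^{\otimes k})$, where
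$$K_k=\frac{(-1)^k}kW_k\Gamma_{k,k}.$$

**Hoeffding decomposition.** The map $\mathcal C(K)=K-\operatorname{tr}(\rho K)I$ on single-copy operators is the orthogonal projection onto the complement of $I$. Put $K_k'=\mathcal C^{\otimes k}(K_k)$. Then $\|K_k'\|_\rho\le\|K_k\|_\rho$. For every trace-one $Y$,
$$\operatorname{tr}(K_k'Y^{\otimes k})=\operatorname{tr}\big(K_k(Y-\rho)^{\otimes k}\big).$$
Write $(K_k')_S$ for $K_k'$ acting on the copies in $S\subseteq[n]$. We claim that
$$U=\operatorname{tr}\varphi(\rho)\,I+\sum_{k=1}^{j+1}\binom nk^{-1}\sum_{|S|=k}(K_k')_S .$$
Both sides are permutation invariant, and they have the same trace against every $Y^{\otimes n}$ with $\operatorname{tr}Y=1$. These tensor powers span the permutation-invariant operators, so the two sides are equal.

Terms with different sets $S$ are orthogonal, because on some copy one is centered and the other is the identity. Hence
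$$\operatorname{Var}\Phi_j\le\sum_{k=1}^{j+1}\binom nk^{-1}\|K_k\|_\rho^2.\tag{8}$$

**Bounding each term.** Let $\theta=1/m$. In the sum defining $w_k$, bound the factor with $l=1$ by one. Multiply each summand by $(1+\theta)^{j+1-k-(a_2+\dots+a_k)}\ge1$, and extend the sum to all $a_2,\dots,a_k\ge0$. This gives
$$0\le w_k(\mathbf i)\le(1+\theta)^{j+1-k}\prod_{l=2}^k\frac{1+\theta}{\theta+p_{i_l}}\le e\prod_{l=2}^k\frac1{\theta+p_{i_l}}.$$

The number $\|\Gamma_{k,k}|\mathbf i\rangle\|^2$ is the probability that two independent uniform $k$-cycles send $\mathbf i$ to the same word. It is at most $|\mathrm{Stab}(\mathbf i)|/(k-1)!$, where $\mathrm{Stab}(\mathbf i)$ is the stabilizer of $\mathbf i$ in $S_k$. Setting $\eta_i=p_i/(\theta+p_i)^2$, we obtain
$$\|K_k\|_\rho^2\le\frac{e^2}{k!}\sum_{\mathbf i}|\mathrm{Stab}(\mathbf i)|\;p_{i_1}\prod_{l=2}^k\eta_{i_l}.$$

Note that $\sum_i\eta_i\le m^2$, that $\max_i\eta_i\le m/4$, and that
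$$|\mathrm{Stab}(\mathbf i)|=\prod_{l=2}^k\big(1+\#\{l'<l:i_{l'}=i_l\}\big).$$
Sum over $i_k,i_{k-1},\dots,i_2$ in this order. The sum over $i_l$ contributes a factor of at most $m^2+(l-1)m/4\le2m^2$, since $l-1\le m$. The final sum over $i_1$ contributes $1$. Therefore
$$\|K_k\|_\rho^2\le\frac{e^2(2m^2)^{k-1}}{k!}.$$

Finally, $\binom nk\ge n(n-m)^{k-1}/k!$ and $n-m\ge4m^2$. Substituting in (8),
$$\operatorname{Var}\Phi_j\le\frac{e^2}n\sum_{k\ge1}2^{-(k-1)}<\frac{15}n.\qquad∎$$
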